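# A one-page coupling for random transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit coupling of two random transposition shuffles of $n$ cards that meets within $2n\log n+O(n)$ steps. At each step the two decks either swap the same positions or move the same card to the same position. A single backward pass through the moves decides which. This gives a one-page, self-contained proof of Blumberg's theorem that coupling yields the $O(n\log n)$ mixing bound. In an independent section we also replace her analysis of the chain of cycle types by a one-step contraction in an explicit metric.

## 1. Introduction

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. A *deck* is a permutation $x\in S_n$, where $x(p)$ is the card in position $p$. The random transposition walk is
$$X_t=X_{t-1}\circ(L_t\;R_t),$$
where the positions $L_1,R_1,L_2,R_2,\dots$ are independent and uniform on $[n]$, and $(p\;p)$ is the identity. Let $d(t)$ be the total variation distance between the law of $X_t$ and the uniform law, maximised over $X_0$. Let $t_{\rm mix}=\min\{t:d(t)\le 1/4\}$.

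### Previous results

Diaconis and Shahshahani [9] proved $t_{\rm mix}=\frac12n\log n+O(n)$ by representation theory. Broder [6] obtained the upper bound $2n\log n+O(n)$ with a strong stationary time. That method was refined by Matthews [13] and by White [16], who also points out a flaw in Matthews's sharpest argument.

Proving $t_{\rm mix}=O(n\log n)$ *by coupling* was a long-standing problem, listed by Peres (see [5, 8]). The classical coupling [1] needs order $n^2$ steps, and no Markovian coupling on $S_n$ does better [5]. A maximal coupling exists [10], but knowing that it is fast presupposes the mixing bound. The solutions known to me are the following.

- Burton and Kovchegov [8] give a non-Markovian construction in continuous time. It conditions on chains of future events and uses "association maps" between the positions of the two decks.
- Blumberg [5] uses path coupling on cycle types. Her proof needs Schramm's Poisson–Dirichlet theorem [15] and a multiscale analysis of cycle growth. It gives about $2^{25}n\log n$.
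- Berestycki, Schramm and Zeitouni [3] and Berestycki and Şengül [4] treat more general walks and reach the sharp constant $\frac12$. They use random graph estimates and variants of Schramm's coupling.

### What is new

We prove the main theorem of [5] in the following explicit form.

**Theorem 1.** *Let $G$ be a sum of $n$ independent geometric random variables on $\{1,2,\dots\}$ with success probabilities*
$$p_k=\frac{(k+1)(n-k)}{n^2},\qquad k=0,\dots,n-1.$$
*For all decks $x,y$ and every integer $T\ge0$, the rule in Section 2 couples the random transposition walks from $x$ and $y$ so that*
$$\mathbb P(X_T\ne Y_T)\le \mathbb P(G>T).$$
*Consequently $t_{\rm mix}\le 2n\log n+8n$ for every $n\ge 2$.*

The coupling acts on the decks themselves, from arbitrary starting points. The proof uses no cycle structure, random graphs or path coupling. Its only outside ingredients are the coupling inequality and Chebyshev's inequality.

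The coupling is, to my knowledge, new. The numerical bound is not, and I do not obtain the constant $\frac12$. Three ideas are borrowed:

- Moving the same card to the same position is the classical coupling [1].
- Looking at future moves appears in [8, 11] and is discussed in [5].
- The sets $A_t$ below follow Broder's marking rule, applied to positions and run backwards in time. Thus $G$ has the law of his stopping time.

The new observation is that these sets can be made to contain all disagreements between two decks, using changes of moves that leave the sets themselves unchanged. We do not use Broder's theorem or any claim that marked cards are uniformly ordered.

Section 2 is the complete proof. Section 3 gives a second, independent short proof, for readers who want a Markovian coupling in the setting of [5].

## 2. Proof of Theorem 1

Fix $x$, $y$ and $T$. A *word* is a sequence $w=((L_t,R_t))_{t=1}^T$ of pairs of positions. Drive $X$ from $X_0=x$ by a uniformly random word $w$. We drive $Y$ from $Y_0=y$ by a word $w'=((L_t,R'_t))_{t=1}^T$, constructed as follows.

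**Backward pass.** Put $A_T=\varnothing$. For $t=T,\dots,1$:

- if $R_t\in A_t\cup\{L_t\}$, call $t$ a *card step* and put $A_{t-1}=A_t\cup\{L_t\}$;
- otherwise, call $t$ a *position step* and let $A_{t-1}$ be the image of $A_t$ under $(L_t\;R_t)$.

Call $w$ *good* if $A_0=[n]$. If $w$ is not good, put $w'=w$.

**Forward pass.** If $w$ is good, then for $t=1,\dots,T$:

- at a position step, put $R'_t=R_t$, so that both decks swap the same positions;
- at a card step, let $R'_t$ be the position in $Y_{t-1}$ of the card $X_{t-1}(R_t)$, so that both decks move the same card to position $L_t$.

**Claim 1 (the decks meet).** *If $w$ is good, then $X_t$ and $Y_t$ agree outside $A_t$ for every $t$, and $R'_t\in A_{t-1}$ at every card step. In particular $X_T=Y_T$.*

*Proof.* There is nothing to check at $t=0$. Suppose the decks agree outside $A_{t-1}$ at time $t-1$.

At a position step, both decks undergo the same swap, and this swap carries $A_{t-1}$ to $A_t$.

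Now consider a card step. Since the decks agree outside $A_{t-1}$, they hold the same set of cards inside $A_{t-1}$. As $R_t\in A_{t-1}$, it follows that $R'_t\in A_{t-1}$. So both swaps take place inside $A_{t-1}$, and they put the same card at $L_t$. Any remaining disagreement lies in $A_{t-1}\setminus\{L_t\}\subseteq A_t$. ∎

**Claim 2 (it is a coupling).** *The map $w\mapsto w'$ is a bijection on words. Hence $w'$ is uniform, and $Y$ is a random transposition walk.*

*Proof.* The backward pass produces the same sets and the same step types for $w'$ as for $w$. This is trivial if $w$ is not good. For good $w$ it follows by downward induction on $t$. At a position step the pair is unchanged. At a card step $L_t$ is unchanged, and $R'_t\in A_t\cup\{L_t\}$ by Claim 1.

So $w'$ tells us whether $w$ is good, and which steps are card steps. If $w$ is not good, then $w=w'$. If it is good, we recover $R_1,X_1,R_2,X_2,\dots$ in turn. At a position step $R_t=R'_t$, and at a card step $R_t$ is the position in $X_{t-1}$ of the card $Y_{t-1}(R'_t)$. The map is therefore an injection of a finite set into itself. ∎

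**Claim 3 (most words are good).** $\mathbb P(w\text{ is not good})=\mathbb P(G>T)$.

*Proof.* The set $A_t$ depends only on the moves after time $t$, so it is independent of $(L_t,R_t)$. Suppose $|A_t|=k$. Then $|A_{t-1}|=k+1$ if $L_t\notin A_t$ and $R_t\in A_t\cup\{L_t\}$, which holds for $(n-k)(k+1)$ of the $n^2$ pairs. Otherwise $|A_{t-1}|=k$.

Thus $|A_T|,|A_{T-1}|,\dots,|A_0|$ is a Markov chain started at $0$ that moves from $k$ to $k+1$ with probability $p_k$ and otherwise stays put. The time such a chain takes to reach $n$ has the law of $G$. ∎

The three claims and the coupling inequality give
$$d(T)\le\max_{x,y}\mathbb P(X_T\neq Y_T)\le\mathbb P(G>T).$$
Since $\frac1{p_k}=\frac{n^2}{n+1}\big(\frac1{k+1}+\frac1{n-k}\big)$, we have
$$\mathbb E\,G=\sum_k\frac1{p_k}\le 2n(1+\log n),\qquad \operatorname{Var}G\le\sum_k\frac1{p_k^2}\le4n^2\sum_{j\ge1}\frac1{j^2}<7n^2.$$
For $c>0$ and $T=\lfloor 2n(1+\log n)+cn\rfloor$, Chebyshev's inequality gives $d(T)\le 7/c^2$. Taking $c=6$ proves Theorem 1. ∎

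### Example and remarks

Here is a good word with $n=3$ and $T=4$. The sets and step types are computed from the bottom up. The last three columns are then computed from the top down.

| $t$ | $(L_t,R_t)$ | $A_t$ | step | $R'_t$ | $X_t$ | $Y_t$ |
|---|---|---|---|---|---|---|
| 0 | | $\{1,2,3\}$ | | | abc | acb |
| 1 | $(1,2)$ | $\{2,3\}$ | card | 3 | bac | bca |
| 2 | $(1,3)$ | $\{1,2\}$ | position | 3 | cab | acb |
| 3 | $(2,1)$ | $\{1\}$ | card | 2 | acb | acb |
| 4 | $(1,1)$ | $\varnothing$ | card | 1 | acb | acb |

The type of a step depends on later moves. This is why the $n^2$ barrier for Markovian couplings does not apply.

The finite horizon is no restriction. Take $T=\lfloor2n\log n+8n\rfloor$ and repeat the construction on successive blocks of $T$ steps, with fresh words. Given the earlier blocks, the new word of each deck is uniform, so this couples the two infinite trajectories. Equal decks stay equal, because both rules then give $R'_t=R_t$. Each block is good with probability at least $3/4$, so the expected meeting time is at most $4T/3$.

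## 3. A second proof: one-step contraction on cycle types

The step law is invariant under conjugation, so the cycle type of $X_t$ is a Markov chain $Q$ on the partitions of $n$. By translation invariance, $d(t)$ may be computed with $X_0$ equal to the identity. The law of $X_t$ and the uniform law are then both constant on conjugacy classes. Hence $d(t)$ equals the distance of $Q^t((1,\dots,1),\cdot)$ from stationarity.

Call two partitions *neighbours* if, up to the order of their parts, they are
$$\lambda=(b,c,a_1,\dots,a_q),\qquad \mu=(b+c,a_1,\dots,a_q).$$
The pair determines $\{b,c\}$ and $q$. With unit edge lengths, $Q$ contracts only at rate $O(n^{-2})$ in one step [5, 14]. This is the reason for the long multi-step analysis in [5].

We instead give the edge the length $16+V$, where
$$V=\frac1b+\frac1c+\frac q{2n}.$$
Let $\rho$ be the resulting path metric. All edge lengths lie in $[16,18.5]$, so the distance between neighbours is the length of their edge.

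**Theorem 2.** *For neighbours $\lambda,\mu$ there is a coupling $(\lambda',\mu')$ of $Q(\lambda,\cdot)$ and $Q(\mu,\cdot)$ such that $\lambda'$ and $\mu'$ are equal or neighbours, and*
$$\mathbb E\,\rho(\lambda',\mu')\le\rho(\lambda,\mu)-\frac1{4n}\le\Big(1-\frac1{74n}\Big)\rho(\lambda,\mu).$$

The coupling is a variant of Blumberg's, and the meeting probability $4\min(b,c)/n^2$ is hers. Counting cycles to force the appearance of large ones is an idea from Berestycki [2]. The new ingredient is the weight $V$.

*Proof.* Assume $b\le c$. Take a permutation $\sigma$ of type $\lambda$ with cycles $B=(\alpha_1\cdots\alpha_b)$ and $C=(\beta_1\cdots\beta_c)$, and let $s=(\alpha_1\;\beta_1)$. Then $s\sigma$ has type $\mu$.

For any permutation $g$, draw the arrows $p\to g(p)$ and delete the two that enter $\alpha_1$ and $\beta_1$. Two paths and some cycles remain. One of $g$ and $sg$ closes the two paths separately, and the other joins them into a single cycle. So the types of $g$ and $sg$ are neighbours. Their parameters are the numbers of vertices in the two paths and the number of remaining cycles.

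**Applying the same move.** First multiply both $\sigma$ and $s\sigma$ on the right by $(u\;v)$. This exchanges the successors of $u$ and $v$. The new types are neighbours, with parameters $b',c',q'$. We sum the change $\Delta V$ over all $n^2$ ordered pairs $(u,v)$. Write $M=\frac1n\sum_i a_i^2$.

The quantity $1/b+1/c$ can change in three ways.

1. *Both points lie in $B$, or both in $C$.* For $1\le r<b$, exactly $2r$ pairs in $B$ give $b'=r$. They contribute $\sum_{r<b}2r(\frac1r-\frac1b)=b-1$. Together with the pairs in $C$, the contribution is at most $b+c$.

2. *One point lies in $B$ or $C$, and the other outside $B\cup C$.* Merging $B$ with a cycle of length $a_i$ contributes
$$2a_ib\Big(\frac1{a_i+b}-\frac1b\Big)=-\frac{2a_i^2}{a_i+b}\le-\frac{2a_i^2}{n}.$$
The same bound holds for $C$, so the total is at most $-4M$.

3. *The points are $\alpha_i$ and $\beta_j$.* Then $b'=i+c-j$, $c'=j+b-i$ and $q'=q$. At most $\min(r,b)$ index pairs $(i,j)$ give $b'=r$, and the same is true of $c'=r$. Counting both orders of the points, the contribution is at most
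$$4\sum_{r=1}^n\frac{\min(r,b)}r-2(b+c)\le\frac n4+64b-2(b+c).$$
Here we bounded the terms with $r\le n/16$ by $1$ and the others by $16b/n$.

Next consider $q$. It falls by one unless $u$ and $v$ both lie in $B\cup C$ or both lie in the same other cycle. In those cases it rises by at most one. So the term $q/(2n)$ contributes at most
$$\frac{2\big((b+c)^2+\sum_ia_i^2\big)-n^2}{2n}\le b+c+M-\frac n2.$$
Adding the four contributions gives
$$\sum_{u,v}\Delta V\le64b-\frac n4.\tag{1}$$

**Making the types meet.** For $i\le b$, the move $(\alpha_i\;\beta_i)$ merges $B$ and $C$ in $\sigma$ and gives $(b',c')=(c,b)$. It therefore turns $\sigma$ into type $\mu$ and $s\sigma$ into type $\lambda$.

Now let the second walk use the image of $(u,v)$ under the involution
$$(\alpha_i,\beta_i)\leftrightarrow(\alpha_i,\alpha_i),\qquad(\beta_i,\alpha_i)\leftrightarrow(\beta_i,\beta_i)\qquad(1\le i\le b),$$
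which fixes all other pairs. Its move is still uniform. On each of these $4b$ pairs, one walk stays put and the other moves to its type. The change in distance on such a pair was $0$ in (1), and is now at most $-16$.

The total change in distance is therefore at most $64b-\frac n4-64b=-\frac n4$. Dividing by $n^2$ gives the first inequality. The second follows from $\rho(\lambda,\mu)\le18.5$. ∎

The path coupling theorem ([7]; see [12, Chapter 14]) states the following. Suppose the states of a finite chain form a connected graph with edge lengths at least $1$ and path metric $\rho$. Suppose that from every edge some one-step coupling multiplies the expected distance by at most $\kappa<1$. Then the total variation distance from stationarity at time $t$ is at most $\kappa^t\operatorname{diam}\rho$.

Every partition is fewer than $n$ merges away from $(n)$, so $\operatorname{diam}\rho\le37n$. Theorem 2 thus gives
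$$d(t)\le37n\,e^{-t/(74n)},$$
and again $t_{\rm mix}=O(n\log n)$.

Iterating Theorem 2 also shows that neighbours have failed to meet by time $t$ with probability at most $\frac{18.5}{16}e^{-t/(74n)}$. This recovers the central estimate of [5], that neighbours meet within $O(n)$ steps with probability bounded away from zero.

## References

1. D. Aldous and J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.
2. N. Berestycki, Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles, *Electron. J. Probab.* 16 (2011), 152–173.
3. N. Berestycki, O. Schramm and O. Zeitouni, Mixing times for random $k$-cycles and coalescence-fragmentation chains, *Ann. Probab.* 39 (2011), 1815–1843.
4. N. Berestycki and B. Şengül, Cutoff for conjugacy-invariant random walks on the permutation group, *Probab. Theory Related Fields* 173 (2019), 1197–1241.
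5. O. Blumberg (also cited as Bormashenko), A coupling argument for the random transposition walk, arXiv:1109.3915.
6. A. Broder, unpublished manuscript, 1985; presented in [12].
7. R. Bubley and M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, *FOCS* 1997, 223–231.
8. R. Burton and Y. Kovchegov, Mixing times via super-fast coupling, arXiv:math/0609568.
9. P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159–179.
10. D. Griffeath, A maximal coupling for Markov chains, *Z. Wahrsch. Verw. Gebiete* 31 (1975), 95–106.
11. T. Hayes and E. Vigoda, A non-Markovian coupling for randomly sampling colorings, *FOCS* 2003, 618–627.
12. D. Levin, Y. Peres and E. Wilmer, *Markov Chains and Mixing Times*, AMS, 2009.
13. P. Matthews, A strong uniform time for random transpositions, *J. Theoret. Probab.* 1 (1988), 411–423.
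14. D. Paulin, Mixing and concentration by Ricci curvature, arXiv:1404.2802.
15. O. Schramm, Compositions of random transpositions, *Israel J. Math.* 147 (2005), 221–243.
16. G. White, A strong stationary time for random transpositions, arXiv:1910.00770.
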